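# Shelling tropically collinear points by counting one letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Develin proved that the complex $T_{3,n}$ of $n$ collinear points in the tropical plane is shellable, with top homology of rank $2^n-3$. We give a proof without induction. The facets are words, and it suffices to sort them by their first letter and then by the number of occurrences of one other letter. The homology is read off from the same order. In an independent section we give a nonrecursive shelling in every dimension, both for the Markwig–Yu triangulation and for Develin's original, coarser one.

## 1. Introduction

Identify a word $x\in\{1,2,3\}^n$ with the set $\{(1,x_1),\dots,(n,x_n)\}$. The facets of Develin's simplicial complex $T_{3,n}$ are the **nonconstant words**. The letter $x_j$ records which ray of a tropical line carries the $j$th point; Section 3 proves this dictionary. For $n=1$ the complex has no vertices, so we assume $n\ge2$.

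**Theorem 1** (Develin [5, Theorem 4.2 and Corollary 4.4]). *The complex $T_{3,n}$ is shellable and is homotopy equivalent to a wedge of $2^n-3$ spheres of dimension $n-1$. In particular, its reduced homology is $\mathbb Z^{2^n-3}$ in degree $n-1$ and zero in all other degrees.*

### Previous proofs

Develin's proof is the simplest one I know of. It uses a recursively defined "snake" order, and a strengthened induction hypothesis that allows any subset of the constant words to be missing. It also needs a separate check for $n=2$, the isomorphism between the snake order and its reverse, and a repair at one exceptional word. The rank of the homology then comes from the face numbers and the Euler characteristic.

Develin conjectured shellability for $n$ collinear points in $\mathbb{TP}^{d-1}$ for every $d$. Markwig and Yu [8] proved this for a refined triangulation and computed the homology. They used the recursive order on trees of Trappmann and Ziegler [9]. Their triangulation is finer than Develin's even for $d=3$, once $n\ge3$. Recent work [1, 4] extends the theorem of [9] to all nested set complexes of matroids.

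### What is new

1. **A simpler proof of Theorem 1** (Section 2). The order is not recursive and ties may be broken arbitrarily. The shelling argument has no induction, base case, symmetry argument or exceptional word. The homology needs no face count.
2. **A nonrecursive shelling for all $d$** (Section 4). Sorting trees by the depths of their leaves reproves the Markwig–Yu theorem. It also shells Develin's own triangulation, which to my knowledge had not been done for general $d$.

Section 2 is the entire proof of Theorem 1 and uses nothing from the later sections.

### Conventions

Two facets of a pure complex are *neighbors* if they differ in exactly one vertex. A linear order on the facets is a *shelling* if, whenever $x$ precedes $y$, some neighbor $z$ of $y$ precedes $y$ and contains $x\cap y$. A facet is *closing* if each of its codimension-one faces lies in an earlier facet.

The only result quoted in the proof of Theorem 1 is the following standard fact [3, Theorem 4.1].

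> A pure $m$-dimensional complex with a shelling is homotopy equivalent to a wedge of $m$-spheres, one for each closing facet.

## 2. Proof of Theorem 1

List the nonconstant words as follows, breaking ties arbitrarily:

- first those starting with $1$, by decreasing number of $3$'s;
- then those starting with $2$, by decreasing number of $3$'s;
- then those starting with $3$, by decreasing number of $2$'s.

The letter being counted is **never $1$ and never the first letter**.

**This is a shelling.** Let $x$ precede $y$. We must change $y$ in one position where it differs from $x$, so as to obtain an earlier nonconstant word. Let $b$ be the letter counted for $y$, and let $I=\{i\ge2: x_i\ne y_i\}$. If $I$ is empty, then $x$ itself is such a word. So assume $I\neq\emptyset$.

- *Suppose $y_i\ne b$ for some $i\in I$.* Change $y_i$ to $b$. The new word is earlier, because it has the same first letter and one more $b$. It is nonconstant, because it contains $y_1$ and $b$.
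- *Suppose $y_i=b$ for all $i\in I$.* If $x_1=y_1$, then $y$ would have more $b$'s than $x$ and would precede it. Hence $x_1<y_1$. Change $y_1$ to $1$. The new word is earlier, and it is nonconstant because it contains $1$ and $b$.

**There are $2^n-3$ closing words.** A word $y$ is closing when, at every position, some change of letter gives an earlier nonconstant word. At a position $i\ge2$ this is possible exactly when $y_i\neq b$. At position $1$ it requires $y_1>1$. This leaves two families, each containing $2^{n-1}-1$ nonconstant words.

- The words over $\{1,3\}$ starting with $3$. All are closing: change the first letter to $2$.
- The words over $\{1,2\}$ starting with $2$. The first letter must be changed to $1$, which works for all of them except $21\cdots1$.

The total is $2(2^{n-1}-1)-1=2^n-3$. ∎

**Example.** For $n=3$ the order is as follows. Bars separate the classes of tied words, and the five closing words are bold.

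$$
\begin{array}{c|cccc|ccc}
133&113&123&131&132&112&121&122\\
233&213&223&231&232&211&\mathbf{212}&\mathbf{221}\\
322&312&321&323&332&\mathbf{311}&\mathbf{313}&\mathbf{331}
\end{array}
$$

**Remarks.** The word produced by the shelling argument is either $x$ or nonconstant. So the argument applies verbatim if any of the constant words are put back, and it shells all the complexes of [5, Lemma 4.3].

Grouping the words by first letter is Develin's idea. Within a group we sort by Hamming distance from a base word, as in Björner's shellings of buildings [2]. The new ingredient is the choice of base words $13\cdots3$, $23\cdots3$ and $32\cdots2$, which prevents either move from producing a constant word.

## 3. The geometric dictionary

Neither statement in this section is new. We include short proofs so that nothing about the plane depends on a lemma of [5].

Let $\mathbb{TP}^2=\mathbb R^3/\mathbb R(1,1,1)$. A tropical line is a translate of the union $L$ of the three rays $\mathbb R_{\ge0}e_a$. Let $K\subset L^n$ consist of the tuples whose points do not all lie in the same open ray. Then $K$ is the union of the orthants
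$$\{(t_1e_{x_1},\dots,t_ne_{x_n}):t_j\ge0\}$$
over the nonconstant words $x$. Thus $K$ is the cone over $T_{3,n}$.

**Proposition 2.** *The space of collinear $n$-tuples in $\mathbb{TP}^2$, modulo translation, is homeomorphic to $K$, compatibly with dilation.*

*Proof.* Translate a collinear tuple into $L^n$. If all its points lie in one open ray, slide them along the ray until one reaches the origin. So every collinear tuple has the form $u_j=v+w_j$ with $w\in K$. It remains to recover $v$ continuously from $u$.

Represent each $w_j$ by a nonnegative multiple of a basis vector, and put $\ell_a=\max_j w_{j,a}$. For $a\ne b$ we have $\max_j(w_{j,a}-w_{j,b})=\ell_a$. This is clear if $\ell_a>0$. If $\ell_a=0$, it holds because some point lies outside the open ray $b$. Therefore
$$m_{ab}:=\max_j\,(u_{j,a}-u_{j,b})=v_a-v_b+\ell_a .$$
Hence $v_c-v_b=m_{ab}-m_{ac}$ whenever $\{a,b,c\}=\{1,2,3\}$. ∎

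Develin also computes the homology of the Barvinok subcomplex $B_{3,n}$, whose facets are the words using exactly two letters. It follows from the next statement, which is the case $d=3$ of a theorem of Hultman and Jonsson [6].

**Proposition 3.** *$B_{3,n}$ is homeomorphic to the mapping torus of the antipodal map of $S^{n-2}$.*

*Proof.* For $(a,b)=(1,2),(2,3),(3,1)$, consider the configurations lying on rays $a$ and $b$. Record $te_b$ as $t$ and $te_a$ as $-t$. After scaling, these configurations are the vectors $u\in\mathbb R^n$ with $\min u\le0\le\max u$ and $\max u-\min u=1$.

The map $u\mapsto(u\bmod\mathbb R\mathbf 1,\ \max u)$ identifies this set with $S^{n-2}\times[0,1]$. Here $S^{n-2}$ is the unit sphere of $\mathbb R^n/\mathbb R\mathbf 1$ in the norm $\max-\min$. The three cylinders meet only along their ends, and a configuration recorded as $u$ at the top of one is recorded as $-u$ at the bottom of the next. The three antipodal gluings compose to the antipodal map. ∎

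For $n\ge3$, this mapping torus is homotopy equivalent to a complex with four cells, of dimensions $0$, $1$, $n-2$ and $n-1$. The only possibly nonzero boundary sends the last cell to $1-(-1)^{n-1}$ times the third. So for even $n$ the reduced homology is $\mathbb Z$ in degree $1$ and $\mathbb Z/2$ in degree $n-2$. For odd $n$ it has one copy of $\mathbb Z$ in each of the degrees $1$, $n-2$ and $n-1$. This is [5, Theorem 5.1], where for $n=3$ one must read $H_1=\mathbb Z^2$.

## 4. All dimensions

### 4.1. The two complexes

Let $d\ge3$ and $n\ge2$. Take $d$ labels called *rows*, for the directions of the line, and $n$ labels called *columns*, for the points. A set of labels is *mixed* if it contains both types. A trivalent tree with these $d+n$ leaves is *admissible* if both sides of every internal edge are mixed. We identify a tree with the set of $d+n-3$ splits given by its internal edges.

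The admissible trees are the facets of a complex $F_{d,n}$. This is the Markwig–Yu triangulation of the space of $n$ collinear points in $\mathbb{TP}^{d-1}$, not all equal, modulo translation and dilation [8, Section 2].

In an admissible tree, the sides of edges that contain a given row $i$ and no other row form a chain
$$\{i\}\subset\{i,j_1\}\subset\dots\subset\{i,j_1,\dots,j_m\}.$$
Each step adds just one column, because a side containing no row is a single leaf. We say that $j_1,\dots,j_m$ lie on *leg $i$*. They are the points on the $i$th unbounded ray. Since $d\geq3$, different legs are disjoint.

Develin's triangulation [5, Section 3] records the order of the points on bounded segments, but not on legs. Formally, for a face $\sigma$ of $F_{d,n}$, define $\pi(\sigma)$ by replacing each split having a side $\{i\}\cup B$, with $i$ a row and $B$ a set of columns, by the pairs $(i,j)$ with $j\in B$. Develin's complex $D_{d,n}$ has facets $\pi(T)$ for admissible $T$. In particular, $D_{3,n}\cong T_{3,n}$.

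**Theorem 4.** *Both $F_{d,n}$ and $D_{d,n}$ are shellable. The complex $F_{d,n}$ is homotopy equivalent to a wedge of*
$$\sum_{k\ge1}(k!)^2\,S(d-1,k)\,S(n-1,k)$$
*spheres of dimension $d+n-4$, where $S(m,k)$ is a Stirling number of the second kind.*

The assertions about $F_{d,n}$ are due to Markwig and Yu. The two moves and the final count below also appear in [8]; the order and its verification are different. Lexicographic orders on coordinate vectors are used in a related way in [1].

We use the standard unique-sink criterion, familiar from [7].

> **Criterion.** An order on the facets is a shelling if, for every face $\sigma$, at most one facet containing $\sigma$ has no earlier neighbor containing $\sigma$.

Indeed, let $x$ precede $y$ and put $\sigma=x\cap y$. The one exceptional facet is the first facet containing $\sigma$, which is not $y$.

### 4.2. Sorting by depth

Root all trees at a fixed column $\rho$. Linearly order the set $E$ of the other leaves, with the rows first. Record each edge by its *cluster*, the side not containing $\rho$. The trivial clusters, namely $E$ and the singletons, count as belonging to every face. The *children* of a cluster are its maximal proper subclusters. Every cluster with at least two elements is mixed, so its least element is a row.

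The *depth* of a leaf is the number of edges between it and $\rho$. Let $h(T)\in\mathbb Z^E$ be the vector of depths, and compare such vectors lexicographically. **Order the admissible trees by $h$, breaking ties arbitrarily.**

Suppose a cluster $V$ has children $S$ and $X$, the cluster $X$ has children $S'$ and $A$, and $\min V\in A$. There are two *moves*.

- **Merge.** If $S\cup S'$ is mixed, replace $X$ by $S\cup S'$. The new tree is admissible, since the other side of the new edge contains $\rho$ and the row $\min V$. Only depths within $V$ change, and that of $\min V$ drops by one.
- **Swap.** If $S=\{s\}$ and $S'=\{s'\}$ are leaves of the same type with $s'<s$, exchange them. This replaces $X$ by $S\cup A$, preserves admissibility, and exchanges the two depths.

Each move produces a neighbor with smaller $h$. Call a tree $T\supseteq\sigma$ *$\sigma$-reduced* if no move from $T$ preserves $\sigma$.

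**Lemma 5.** *For each face $\sigma$ there is at most one $\sigma$-reduced tree.*

*Proof.* Suppose $T\ne T'$ are both $\sigma$-reduced. They remain reduced when $\sigma$ is enlarged to $T\cap T'$, so assume $\sigma=T\cap T'$. Some cluster $V$ has at least three children in $\sigma$. Let $A$ be the child containing $\min V$, and put $W=V\setminus A$.

In $T$, let $V=V_1\supset\dots\supset V_{k+1}=A$ be the clusters from $V$ down to $A$. The clusters $S_i=V_i\setminus V_{i+1}$ partition $W$. None of $V_2,\dots,V_k$ lies in $\sigma$, so no consecutive pair $S_i,S_{i+1}$ can be merged or swapped.

If $W$ is mixed, this forces $k=1$, since otherwise some $S_i\cup S_{i+1}$ would be mixed. Thus $W$ is a cluster of $T$.

If $W$ is not mixed, the $S_i$ are single leaves, and they must be in increasing order. Thus $V\setminus\{\min W\}$ is a cluster of $T$.

In either case the same reasoning gives the same cluster in $T'$. This cluster is a union of at least two, but not all, of the children of $V$ in $\sigma$. So it is not in $\sigma=T\cap T'$, a contradiction. ∎

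A tree with no earlier neighbor containing $\sigma$ is $\sigma$-reduced. By the criterion, **our order is a shelling of $F_{d,n}$**.

**The closing trees.** Suppose a nontrivial cluster $X$ does not contain the least element of its parent $V$. Then both ways of replacing $X$ increase the depth of $\min V$, and hence increase $h$. So in a closing tree every nontrivial cluster contains the least element of its parent, and therefore contains $r=\min E$.

Such a tree is a path from $\rho$ to $r$ with the remaining leaves $s_1,\dots,s_{d+n-2}$ attached in order. It is admissible exactly when the first of these is a row and the last is a column. The edge between the attachment points of $s_i$ and $s_{i+1}$ can be replaced to give an earlier admissible tree exactly when the two leaves have different types (merge), or have the same type and $s_i>s_{i+1}$ (swap).

The closing trees are therefore the sequences that alternate $k$ decreasing runs of rows with $k$ decreasing runs of columns, for some $k$. They correspond to pairs of ordered partitions of $d-1$ rows and $n-1$ columns into $k$ blocks each. This gives the sum in Theorem 4.

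### 4.3. Develin's triangulation

Two trees have the same image under $\pi$ exactly when they differ by permuting columns within legs. We also have $|\pi(\sigma)|\ge|\sigma|$, with equality for facets, because the splits along a leg form a chain. Hence the images of two neighbors are equal or are neighbors.

For a face $\sigma$ of $D_{d,n}$, define a face $\sigma^*$ of $F_{d,n}$ by sorting the legs. That is, for each row $i$, list the columns paired with $i$ in $\sigma$ as $j_1<j_2<\cdots$, counting $\rho$ as least. Replace these pairs by the splits with sides $\{i,j_1\},\{i,j_1,j_2\},\dots$. The facets containing $\sigma$ are exactly the $\pi(T)$ with $T\supseteq\sigma^*$.

**Order the facets $\tau$ of $D_{d,n}$ by $h(\tau^*)$, breaking ties arbitrarily.**

Passing from $T$ to $\pi(T)^*$ affects the depths of rows only by moving $\rho$ to the end of its leg, if it lies on one. Explicitly:

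> (†) If a child of $E$ consists of one row $i$ and $t$ columns, then the depth of $i$ falls by $t$ and the depth of every other row rises by $t$. If there is no such child, no row depth changes.

Since $d\ge3$, there is at most one such child.

Let $\tau\supseteq\sigma$ have no earlier neighbor containing $\sigma$. Choose $T\supseteq\sigma^*$ with $\pi(T)=\tau$ and $h(T)$ least. We claim that $T$ is $\sigma^*$-reduced. Lemma 5 then shows that $\tau$ is unique, and the criterion applies.

Suppose instead that a move takes $T$ to $U\supseteq\sigma^*$, and put $\mu=\pi(U)$. The choice of $T$ gives $\mu\ne\tau$, so $\mu$ is a neighbor of $\tau$ containing $\sigma$. We obtain a contradiction by showing that $h(\mu^*)<h(\tau^*)$.

First suppose the move swaps two columns. They are attached at adjacent vertices, so if one lay on a leg, both would lie on that leg and $\mu=\tau$. Hence neither lies on a leg. Sorting the legs then commutes with the swap and does not change which of the two is nearer to $\rho$. So $h(\mu^*)<h(\tau^*)$.

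Any other move lexicographically lowers the row part of $h$. We check that this survives the correction (†), using the notation $V,S,S',A$ of the move.

- *The move has $V\ne E$.* Then $T$ and $U$ have the same children of $E$, and receive the same correction.
- *The move is a swap of rows with $V=E$.* In both trees one child of $E$ is a single row, so both corrections vanish.
- *The move is a merge with $V=E$.* The children of $E$ are $S$ and $S'\cup A$ in $T$, and $S\cup S'$ and $A$ in $U$. Both $S$ and $A$ contain a row. If $S\cup S'$ or $S'\cup A$ had only one row, then $S'$ would be a column on the same leg as $\rho$. The merge would just exchange it with $\rho$, giving $\mu=\tau$. So both sets have at least two rows. Since $r\in A$, the correction to the depth of $r$ is nonnegative for $T$ and nonpositive for $U$. The first coordinate therefore still decreases.

This proves Theorem 4. ∎

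For $d=3$, this order explains the one in Section 2. Take $\rho$ to be the first point, let a word begin with $a$, and write $\{a,b,c\}=\{1,2,3\}$. Row $a$ has depth $2$, and row $b$ has depth $n+2-N_c$, where $N_c$ is the number of $c$'s. So among words with a given first letter, sorting by depth begins by counting the larger of the two other letters.
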